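\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Short Proof of Linear Convergence for\\ Best-Response with Lookahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller with limited lookahead simulates a few rounds of its competitors' reasoning and then posts the price that is best against the outcome. Dvijotham, Rabani and Schulman stated that such sellers reach equilibrium at a linear rate in Fisher markets with \emph{constant elasticity of substitution} (CES) utilities in the \emph{weak gross substitutes} (WGS) regime. The simulations may be mutually inconsistent, and the sellers need not move together. Their argument tracks four qualitative properties of price updates and then appeals to compactness, a step that does not in fact yield a rate.

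We give a short, self-contained proof. The equation that defines a best-response can be written with a power of the seller's price on one side and a monotone homogeneous function of lower degree on the other. The ratio of the two degrees is the CES parameter $\rho$, and one comparison shows that it is a contraction constant. Hence, from any positive initial prices, the distance to equilibrium shrinks by a factor of $\rho$ in every synchronous step and in every asynchronous epoch. No smaller factor works for all markets.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
This paper concerns the reason that self-interested sellers bring a market to equilibrium. In the \emph{best-response with lookahead} (BRL) dynamics of Dvijotham, Rabani and Schulman~\cite{DRS16}, each seller maximizes its revenue against a forecast of the other prices. The forecast comes from a finite tree of imagined best-responses, generalizing the level $k$ model of~\cite{SW94,Nagel95}. The trees may differ between sellers and between rounds, and no step size is tuned. The main result of~\cite{DRS16} is that in CES-WGS Fisher markets the prices nevertheless approach equilibrium exponentially fast.

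That result has two parts. The abstract part (Theorems 14 and 17 there) says that updates which fix the equilibrium and contract uniformly converge linearly. This part is a routine iteration. The work lies in the concrete part (Corollaries 15 and 18), which requires showing that BRL updates do contract uniformly. For this,~\cite{DRS16} shows that best-response is monotone, strictly sub-homogeneous, positive and confined to a box of prices. It carries these properties through compositions and beliefs, extracts a contraction constant by compactness, and finally argues that the constant does not depend on the beliefs. The compactness step is invalid, as we explain in Section~\ref{sec:examples}.

\paragraph{Our results}
We prove both parts, and replace the chain of arguments just described by one inequality, Lemma~\ref{lm:key}. If $\rho\in(0,1)$ is the CES parameter, $p^*$ is the equilibrium and $d$ is the Thompson metric, then every run of BRL dynamics satisfies
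\[
d(p^t,p^*)\le \rho^{s}\,d(p^0,p^*).
\]
Here $s=t$ for synchronous updates, and $s$ is the number of completed epochs for asynchronous updates.

The proof needs none of the four properties of best-response listed above, and it uses neither derivatives nor compactness. Beyond the standard formula for CES demand, it relies only on the intermediate value theorem and on Banach's fixed point theorem, which supplies $p^*$. The conclusion is also stronger than that of~\cite{DRS16}. The initial prices are unrestricted, and the rate is explicit and independent of the budgets, the utility coefficients and the size of the market. The whole proof is in Sections~\ref{sec:ces}--\ref{sec:async}.

\paragraph{Related work}
The model, the use of the Thompson metric, and the idea that beliefs do not expand distances are all from~\cite{DRS16}, and our references to numbered statements are to that version. A later version appeared as~\cite{DRS22}. Chu, Tseng and Li~\cite[Appendix G]{CTL25} report that its analysis is incorrect, and give a market with one buyer and two sellers that violates the contraction factor claimed there. We rely on their account, not having consulted the full text of~\cite{DRS22}.

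The paper~\cite{CTL25} is also the closest to ours in technique. It shows that the t\^atonnement rule $p_j\leftarrow p_j\,x_j(p)^{1-\rho}$, where $x_j$ is the demand for good $j$, converges at rate $\rho$ in the Thompson metric, even with asynchronous updates and heterogeneous buyers. (See~\cite{CF08} for earlier linear rates for t\^atonnement.) The function $G$ in our Lemma~\ref{lm:key} is a power of their update. Our observation is that a best-response solves one coordinate of the fixed point equation of that update, and therefore inherits its rate. We are not aware of an earlier proof of the rate $\rho$ for best-response, with or without lookahead.

The general principles involved are classical, and we prove the instances that we need. The contraction of monotone maps of degree less than one goes back to Thompson~\cite{Thompson63}; see also~\cite{LN12}. That solving for one coordinate preserves a maximum-norm contraction constant is familiar from component solution methods~\cite[Section 3.1]{BT89}. The epoch argument is standard for asynchronous iterations~\cite{Baudet78,BT89}, and versions of it are used in~\cite{DRS16,CTL25}.

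\section{Preliminaries}\label{sec:prelim}

\paragraph{The market model}
There are $n$ sellers. Seller $j$ holds one unit of a divisible good $j$ and posts a price $p_j>0$. Buyers with fixed budgets request their favorite affordable baskets, and $x_j(p)$ denotes the resulting total demand for good $j$. The revenue of seller $j$ is $p_j\min\{x_j(p),1\}$. Good $j$ \emph{clears} at $p$ if $x_j(p)=1$, and $p$ is an \emph{equilibrium} if every good clears.

Inequalities between vectors are coordinate-wise. Distances between positive price vectors are measured in the Thompson metric
\[
d(p,q)=\max_k\left|\log\frac{p_k}{q_k}\right|.
\]
Taking logarithms identifies this metric space with $(\RR^n,\ell_\infty)$, so it is complete.

\paragraph{Price updates}
Prices range over an interval $I\subseteq(0,\infty)$. In~\cite{DRS16} it is $[p_{\min},p_{\max}]$, whereas for CES markets we take $I=(0,\infty)$. An \emph{update} of seller $j$ is a map $F_j:I^n\to I$.

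\begin{definition}[stability, contraction]
An update $F_j$ is \emph{stable} if $F_j(p^*)=p^*_j$ for every equilibrium $p^*\in I^n$. It is \emph{$\xi$-contracting} if
\[
\left|\log\frac{F_j(p)}{F_j(q)}\right|\le \xi\, d(p,q)\qquad\text{for all } p,q\in I^n.
\]
\end{definition}

A set of price vector updates is contracting and stable in the sense of~\cite{DRS16} exactly when all coordinates of all its members are stable and $\xi$-contracting for a single $\xi<1$.

As in~\cite{DRS16}, the \emph{best-response} $B_j(p)$ is the price at which good $j$ clears when every other good $k$ has price $p_k$. It does not depend on $p_j$. Lemma~\ref{lm:br} justifies the definition and the name.

\paragraph{Belief formation}
\emph{Mental models} are defined recursively. The level $0$ model of seller $j$ is the map $p\mapsto p_j$. A model of seller $j$ of level $\ell\ge1$ is a map
\[
p\mapsto B_j(\pi(p)),\qquad \pi=(\pi_1,\dots,\pi_n),
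\]
where each $\pi_k$ is a model of seller $k$ and the highest level among them is $\ell-1$. The map $\pi$ is the \emph{belief}. Its coordinate $\pi_j$ plays no role, and we take it to have level $0$. A \emph{BRL update} is a model of any level $\ell\ge1$. Level $1$ is plain best-response.

\section{Best-Response in CES-WGS Markets}\label{sec:ces}

\paragraph{CES utilities}
Buyer $i$ has a budget $b_i>0$ and values a basket $y$ at $\bigl(\sum_j (c_{ij}y_j)^\rho\bigr)^{1/\rho}$, where $c_{ij}\ge0$. The WGS regime is $0<\rho<1$. As usual, every buyer wants some good and every good is wanted by some buyer; that is, the matrix $(c_{ij})$ has no zero row or column. The demand is given by the standard formula
\begin{equation}\label{eq:demand}
x_j(p)=\sum_i \frac{b_i}{p_j}\cdot\frac{(c_{ij}/p_j)^\eps}{\sum_k (c_{ik}/p_k)^\eps},
\qquad \eps=\frac{\rho}{1-\rho}.
\end{equation}
Note that $\eps>0$ and $\eps/(1+\eps)=\rho$.

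\begin{lemma}\label{lm:br}
Fix the prices of all goods other than $j$. Exactly one price clears good $j$, and it maximizes the revenue of seller $j$.
\end{lemma}

\begin{proof}
By~\eqref{eq:demand}, when good $j$ has price $\alpha$, the amount that the buyers wish to spend on it is
\[
S(\alpha)=\sum_i\frac{b_i\,c_{ij}^\eps}{c_{ij}^\eps+\alpha^\eps\sum_{k\ne j}(c_{ik}/p_k)^\eps}.
\]
This function is positive, continuous and non-increasing on $(0,\infty)$, so the clearing condition $S(\alpha)=\alpha$ has exactly one solution. The revenue $\min\{\alpha,S(\alpha)\}$ increases up to that solution and does not increase after it.
\end{proof}

\paragraph{Best-response updates}
The next lemma is the main step.

\begin{lemma}\label{lm:key}
The best-response $B_j$ is $\rho$-contracting.
\end{lemma}

\begin{proof}
Multiplying~\eqref{eq:demand} by the $(1+\eps)$-th power of the price of good $j$ shows that this good clears at a price vector $z$ if and only if
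\[
z_j^{1+\eps}=G(z),\qquad\text{where}\quad G(z)=\sum_i\frac{b_i\,c_{ij}^\eps}{\sum_k (c_{ik}/z_k)^\eps}.
\]
The function $G$ is non-decreasing in every coordinate, and $G(\lambda z)=\lambda^\eps G(z)$ for $\lambda>0$.

Given $p$ and $q$, let $p'$ and $q'$ be obtained by replacing their $j$-th coordinates with $B_j(p)$ and $B_j(q)$, respectively. If $p'_j=q'_j$ there is nothing to prove, so by symmetry assume that $p'_j>q'_j$. Put $\lambda=\max_k p'_k/q'_k>1$. Good $j$ clears at both $p'$ and $q'$, and $p'\le\lambda q'$, so
\[
(p'_j)^{1+\eps}=G(p')\le G(\lambda q')=\lambda^\eps\,(q'_j)^{1+\eps}.
\]
Thus $p'_j/q'_j\le\lambda^\rho<\lambda$. The maximum that defines $\lambda$ is therefore attained at some $k\ne j$, which means that $\lambda=p_k/q_k$. Hence $0<\log(p'_j/q'_j)\le\rho\log\lambda\le\rho\,d(p,q)$.
\end{proof}

\begin{corollary}\label{cor:equilibrium}
The market has a unique equilibrium $p^*$, and $B_j(p^*)=p^*_j$ for all $j$.
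\end{corollary}

\begin{proof}
By Lemma~\ref{lm:br}, the equilibria are exactly the fixed points of $(B_1,\dots,B_n)$. By Lemma~\ref{lm:key}, this map is a contraction of a complete metric space, so by Banach's theorem it has exactly one fixed point.
\end{proof}

\paragraph{Best-response with lookahead}
Lookahead does not worsen the constant.

\begin{lemma}\label{lm:brl}
Every BRL update is stable and $\rho$-contracting.
\end{lemma}

\begin{proof}
We use induction on the level of the update $B_j\circ\pi$. Each $\pi_k$ is either the map $p\mapsto p_k$ or a BRL update of lower level. Hence $\pi(p^*)=p^*$ and $d(\pi(p),\pi(q))\le d(p,q)$ for all $p,q$. Stability now follows from Corollary~\ref{cor:equilibrium}, and contraction from Lemma~\ref{lm:key}.\footnote{Any belief with these two properties would do. This covers the more general beliefs mentioned in the footnote to Lemma~3 of~\cite{DRS16}, provided that they fix $p^*$. Indeed, suppose that $\pi$ is monotone and sub-homogeneous, the latter meaning that $\pi(\lambda q)\ge\lambda\pi(q)$ for $0<\lambda\le1$. Taking $\lambda=e^{-d(p,q)}$ gives $\pi(p)\ge\pi(\lambda q)\ge\lambda\pi(q)$, and likewise with $p$ and $q$ exchanged.}
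\end{proof}

\section{Synchronous Dynamics}\label{sec:sync}

In the synchronous dynamic, $p^{t+1}_j=F^t_j(p^t)$ for every seller $j$ and time $t$. The updates $F^t_j$ may be chosen in any way, and may depend on the whole history. The following is Theorem~14 of~\cite{DRS16}, without the hypotheses of monotonicity and sub-homogeneity, which are not needed. Its proof is the usual one, as given there.

\begin{theorem}\label{thm:sync}
Consider any market with an equilibrium $p^*\in I^n$, and let $\xi<1$. If all the updates $F^t_j$ are stable and $\xi$-contracting, then for every $p^0\in I^n$,
\[
d(p^t,p^*)\le\xi^t\,d(p^0,p^*).
\]
Moreover, $p^*$ is the only equilibrium in $I^n$.
\end{theorem}

\begin{proof}
We have $d(p^{t+1},p^*)=\max_j\bigl|\log\bigl(F^t_j(p^t)/F^t_j(p^*)\bigr)\bigr|\le\xi\,d(p^t,p^*)$, which gives the bound. If $p^0$ is an equilibrium, then the sequence is constant, so $p^0=p^*$.
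\end{proof}

Corollary~\ref{cor:equilibrium} and Lemma~\ref{lm:brl} supply the hypotheses for CES markets.

\begin{corollary}\label{cor:sync}
In a CES market with $0<\rho<1$, synchronous BRL dynamics started at any positive $p^0$ satisfy $d(p^t,p^*)\le\rho^t\,d(p^0,p^*)$, where $p^*$ is the unique equilibrium.
\end{corollary}

The same rates hold in the usual norms (compare Corollary~16 of~\cite{DRS16}). Since $|a-b|\le\max\{a,b\}\,|\log(a/b)|$ for $a,b>0$, any upper bound $P$ on the coordinates of $p^t$ and $p^*$ gives
\begin{equation}\label{eq:norms}
n^{-1/2}\,\|p^t-p^*\|_2\le\|p^t-p^*\|_\infty\le P\,d(p^t,p^*).
\end{equation}
If $I=[p_{\min},p_{\max}]$, take $P=p_{\max}$. For BRL dynamics take $P=\max\{\|p^0\|_\infty,\sum_i b_i\}$, because a clearing price equals the amount spent on the good.

\section{Asynchronous Dynamics}\label{sec:async}

Now, at each step, each seller either applies an update or keeps its price. Time is cut into consecutive \emph{epochs}, each of which closes as soon as every seller has applied an update during it. The next statement contains Theorem~17 of~\cite{DRS16}.

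\begin{theorem}\label{thm:async}
Consider any market with an equilibrium $p^*\in I^n$, and let $\xi<1$ and $p^0\in I^n$. Suppose that every update applied is stable and $\xi$-contracting. If $s$ epochs are complete by time $t$, then
\[
d(p^t,p^*)\le\xi^s\,d(p^0,p^*).
\]
\end{theorem}

\begin{proof}
Call $|\log(p^t_j/p^*_j)|$ the error of seller $j$, so that $d(p^t,p^*)$ is the largest error. A seller that waits keeps its error. A seller that updates gets an error of at most $\xi$ times the current largest one. Hence the largest error never grows. If it equals $r$ when an epoch opens, then every update in the epoch produces an error of at most $\xi r$. When the epoch closes, every price is the result of such an update.
\end{proof}

Using Corollary~\ref{cor:equilibrium} and Lemma~\ref{lm:brl} again, we obtain the remaining part of the main result.

\begin{corollary}\label{cor:async}
In a CES market with $0<\rho<1$, asynchronous BRL dynamics started at any positive $p^0$ satisfy $d(p^t,p^*)\le\rho^s\,d(p^0,p^*)$ after $s$ epochs. By~\eqref{eq:norms}, the same rate holds in $\ell_2$ and in $\ell_\infty$.
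\end{corollary}

\section{Remarks on the Rate}\label{sec:examples}

Nothing in this section is needed for the proofs above.

\paragraph{Different elasticities}
Suppose that buyer $i$ has its own parameter $\rho_i\in(0,1)$, as in~\cite{CTL25}. Put $\eps_i=\rho_i/(1-\rho_i)$, $\rho=\max_i\rho_i$ and $\eps=\max_i\eps_i$. The proof of Lemma~\ref{lm:br} goes through with $\eps_i$ in the $i$-th term. In Lemma~\ref{lm:key} we get
\[
G(z)=z_j^{1+\eps}x_j(z)=\sum_i\frac{b_i\,c_{ij}^{\eps_i}\,z_j^{\eps-\eps_i}}{\sum_k(c_{ik}/z_k)^{\eps_i}},
\]
which is still non-decreasing and homogeneous of degree $\eps$. So Corollaries~\ref{cor:sync} and~\ref{cor:async} hold with this $\rho$.

\paragraph{Tightness}
Take $n\ge2$ goods and a single buyer with budget $n$ and all coefficients equal to $1$, so that $p^*=(1,\dots,1)$. When all prices equal $\beta$, every seller best-responds with the solution $\alpha$ of
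\[
\alpha+(n-1)\,\alpha^{1+\eps}\beta^{-\eps}=n.
\]
Here $\alpha=1$ only if $\beta=1$, and implicit differentiation at that point gives
\[
\frac{d\alpha}{d\beta}=\frac{(n-1)\eps}{n+(n-1)\eps}.
\]
Under synchronous best-response from equal prices $\beta\ne1$, the ratio $d(p^{t+1},p^*)/d(p^t,p^*)$ therefore tends to this number. The number tends to $\rho$ as $n\to\infty$. So $\rho$ is the best rate that holds for all markets with parameter $\rho$.

\paragraph{Qualitative properties give no linear rate}
A map $F$ is strictly sub-homogeneous if $F(\lambda p)>\lambda F(p)$ for $0<\lambda<1$. Theorem~10 of~\cite{DRS16} asserts that a monotone, strictly sub-homogeneous self-map of a price box has a contraction constant below $1$. Its proof takes the supremum of $d(F(p),F(q))-d(p,q)$ over the box to be negative, but this expression vanishes at $p=q$.

The assertion itself fails. Let $f(u)=u/(1+|u|)$ and
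\[
F(p_1,p_2)=\bigl(e^{f(\log p_2)},\,e^{f(\log p_1)}\bigr).
\]
Since $0<f(v)-f(u)<v-u$ whenever $u<v$, the map $F$ is monotone and strictly sub-homogeneous. It maps $[1/e,e]^2$ into itself and fixes $(1,1)$. Yet after $t$ steps from $(e,e)$, the distance to $(1,1)$ is $1/(t+1)$. The lack of a rate under such hypotheses is also known in the literature on power control~\cite{FJC12}. A linear rate thus requires quantitative information about the demand, which in our proof is the gap between the degrees $\eps$ and $1+\eps$.

\end{document}
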